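\documentclass[10pt,a4paper]{amsart}
\usepackage{amssymb,hyperref}
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\newtheorem{introcor}[introtheorem]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}\newcommand{\Q}{\mathbb Q}\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}\newcommand{\F}{\mathbb F}
\newcommand{\cO}{\mathcal O}\newcommand{\cM}{\mathcal M}\newcommand{\cG}{\mathcal G}
\newcommand{\fp}{\mathfrak p}\newcommand{\fq}{\mathfrak q}\newcommand{\ff}{\mathfrak f}
\newcommand{\fa}{\mathfrak a}\newcommand{\fm}{\mathfrak m}\newcommand{\fn}{\mathfrak n}
\newcommand{\fN}{\mathfrak N}\newcommand{\fM}{\mathfrak M}
\newcommand{\eps}{\varepsilon}\newcommand{\rL}{\mathrm L}
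\newcommand{\Ciso}{C_{\mathrm{iso}}}\newcommand{\Qbar}{\overline{\Q}}
\DeclareMathOperator{\GL}{GL}\DeclareMathOperator{\SL}{SL}\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Gal}{Gal}\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\nrd}{nrd}\DeclareMathOperator{\Nm}{Nm}\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}\DeclareMathOperator{\vol}{vol}\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Orb}{Orb}

\title[Vign\'eras orbifolds: exact conditions for isospectrality]{Vign\'eras orbifolds: necessary and sufficient\\ conditions for isospectrality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
Bartel and Page proved that Vign\'eras orbifolds are isospectral, in any of several senses, unless certain ``shady'' Hecke characters exist. We prove the converse for Eichler orders: in every dimension for representation equivalence, and in dimensions $2$ and $3$ for the spectra on functions and on all forms. In dimension $3$ we determine all isospectral pairs. There are exactly eight types of exceptions to the rule that isospectral groups are representation equivalent in the full isometry group, all over fields of degree $4$ or $6$. We also show that the converse fails for more general levels, and for Eichler orders in dimension $16$, where triality produces isospectral pairs.
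\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

\subsection{Isospectral Vign\'eras orbifolds}
Our subject is the question of exactly when the construction of Vign\'eras \cite{Vig} yields isospectral orbifolds.

Let $F$ be a number field of degree $n$ and $D$ a quaternion division algebra over $F$. Let $S$ be the set of real places that ramify in $D$, and assume that the set $\Sigma$ of remaining infinite places is non-empty. Put $G=\prod_{v\in\Sigma}\PGL_2(F_v)$. Its symmetric space $X$ is a product of hyperbolic planes and $3$-spaces of curvature $-1$. Fix a non-zero ideal $\fN$ of $\Z_F$ coprime to the discriminant of $D$. In an Eichler order $\cO$ of level $\fN$, the units of totally positive reduced norm define a cocompact lattice $\Gamma\subset G$, and hence an orbifold $Y=\Gamma\backslash X$. Up to conjugation, all these objects occur in a family $(\cO_b,\Gamma_b,Y_b)$ indexed by the narrow class group $C$ of $F$.

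Following \cite{BP}, we call two such lattices \emph{$\Omega^0$-isospectral}, or just isospectral, if the orbifolds have the same Laplace spectrum on functions, and \emph{$\Omega^\bullet$-isospectral} if this holds on $i$-forms for every $i$. They are \emph{$\rL^2$-isospectral}, or representation equivalent, if the representations $\rL^2(\Gamma\backslash G)$ of $G$ are isomorphic.

Bartel and Page \cite[\S1.2, \S5.4]{BP} introduce a quotient $\Ciso$ of $C$, of exponent at most $2$, and for each kind $*$ of isospectrality a class of Hecke characters of the corresponding quadratic extensions, the \emph{$*$-shady} characters. Their main theorem says that \emph{at least one} of the two statements below holds, and they write that they do not expect a converse. We prove the converse in Sections \ref{sec:shady}--\ref{sec:eight}.

\begin{introtheorem}\label{thm:A}
Let $c\in C$. Suppose that $*=\rL^2$, or that $\dim X\le 3$ and $*\in\{\Omega^\bullet,\Omega^0\}$. Then exactly one of the following holds:
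\begin{enumerate}
\item[(i)] some character $\chi$ of $\Ciso$ with $\chi(c)\ne1$ cuts out a field that has a $*$-shady character;
\item[(ii)] for every $b\in C$, the lattices $\Gamma_b$ and $\Gamma_{cb}$ are $*$-isospectral.
\end{enumerate}
\end{introtheorem}

\subsection{Classification in dimension 3}
We can also treat individual pairs, and dispense with Hecke characters. Call a quadratic extension $L/F$ \emph{selective} if $L/F$ and $D$ are unramified at all finite places and ramify at the same real places, and every prime dividing $\fN$ to an odd power splits in $L$. There are finitely many such fields. Write $\chi_L$ for the character of $L/F$ and $\sigma$ for its non-trivial automorphism. If $\cO=\cM\cap\cM'$ with $\cM,\cM'$ maximal orders, put $s_L(\cO)=1$ if $\Z_L$ embeds in $\cM$, and $s_L(\cO)=-1$ otherwise.

Suppose that $\dim X=3$, and view $F$ and its quadratic extensions inside $\CC$ through the unique complex place. Let $\fM$ be the largest divisor of $\fN$ with $\fM^2\mid\fN$. For selective $L$, let $w=w_L$ be the number of roots of unity of the form $\gamma/\gamma^\sigma$ with $\gamma\in(\Z_F+\fM\Z_L)^\times$. For $1<d\mid w$, let $\ff_d$ be the ideal of $\Z_F$ with $\ff_d\Z_L=(1-\zeta_d)\Z_L$. We call $L$ \emph{exceptional of type $(n,w)$} if $(n,w)$ appears in the table below and $\chi_L(\ff_q)=-1$ for each prime power $q>2$ exactly dividing $w$.
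\[
\begin{array}{l|cccc}
\text{first kind}&(4,6)&(4,10)&(6,12)&(6,18)\\\hline
\text{second kind}&(4,4)&(4,8)&(6,6)&(6,14)
\end{array}
\]

Since the spectrum ignores orientation, we must also account for complex conjugation. Say that $L$ \emph{has a twin} if $\bar F=F$, the field $\bar L$ is selective and different from $L$, and the explicit weights \eqref{eq:W} satisfy $W_{\bar L}(\bar u)=W_L(u)$ for all $u$. The last condition is automatic if $\fN$ is squarefree or $\bar\fN=\fN$. Put $\tilde s_L=s_L+s_{\bar L}$ if $L$ has a twin, and $\tilde s_L=s_L$ otherwise. The next two results are proved in Section~\ref{sec:eight}.

\begin{introtheorem}\label{thm:B}
Let $\dim X=3$, and let $\cO,\cO'$ be Eichler orders of level $\fN$. Their lattices are
\begin{enumerate}
\item representation equivalent if and only if $s_L(\cO)=s_L(\cO')$ for all selective $L$;
\item representation equivalent as lattices in $\Isom(X)$ if and only if $\tilde s_L(\cO)=\tilde s_L(\cO')$ for all selective $L$;
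\item $\Omega^\bullet$-isospectral if and only if $\tilde s_L(\cO)=\tilde s_L(\cO')$ for all selective $L$ that are not exceptional of the first kind;
\item isospectral if and only if $\tilde s_L(\cO)=\tilde s_L(\cO')$ for all selective $L$ that are not exceptional.
\end{enumerate}
Part {\upshape(1)} holds in every dimension.
\end{introtheorem}

\begin{introcor}\label{cor:C}
Suppose that the lattices in Theorem \ref{thm:B} are isospectral. If $n\notin\{4,6\}$, or if both are torsion-free, then they are representation equivalent in $\Isom(X)$.
\end{introcor}

The three exotic isospectral pairs of \cite[\S7.2]{BP} have types $(4,10)$, $(4,4)$ and $(6,6)$. In Example \ref{ex:eight} we realise the other five types, one of them in infinitely many commensurability classes.

\subsection{Limits of the converse}
The theorem of Bartel and Page holds in every dimension and for an arbitrary level group $K_f$, Eichler orders being the case $K_f=K_0(\fN)$. Examples \ref{ex:code} and \ref{ex:triality} show that neither restriction in Theorem \ref{thm:A} can be dropped.

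\begin{introtheorem}\label{thm:D}
Statements {\upshape(i)} and {\upshape(ii)} of Theorem \ref{thm:A} can hold simultaneously
\begin{enumerate}
\item for all three kinds $*$, with $\dim X=3$ and a level group that does not come from an Eichler order;
\item for $*=\Omega^\bullet$ and $*=\Omega^0$, with Eichler orders and $X$ a product of eight hyperbolic planes.
\end{enumerate}
\end{introtheorem}

We do not determine the least dimension in which the converse fails for Eichler orders. Nor do we treat the criteria of \cite{BP} for regulators and torsion homology.

\subsection{Our approach to the converse}
The Hecke operator method of \cite{BP} shows which representations can have different multiplicities for two lattices, but not by how much. In Section \ref{sec:mult} we compute the difference, as an alternating sum of non-negative terms indexed by $\{\pm1\}^S$. The main problem is to decide when these terms cancel. In dimension $3$, cancellation within one field $L$ forces multiplicative relations between conjugates of a unit, and cancellation between two fields forces them to be twins. We analyse both in Section \ref{sec:cancel}. What remains is a character sum over roots of unity, which vanishes in precisely eight cases.

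\subsection{Comparison with other work}
Selectivity for quaternion orders is due to Chinburg and Friedman \cite{CF}; see \cite{XY} for refined counts of embeddings. Linowitz and Voight \cite{LV} used it to prove representation equivalence and to examine particular pairs. Rajan \cite{Rajan} obtained sufficient conditions from the work of Labesse and Langlands \cite{LL}. Section \ref{sec:mult} is an explicit instance of the stabilisation in \cite{LL}, and we claim no novelty for its method; Bartel and Page themselves suggest that the trace formula could give finer criteria. Isospectral hyperbolic $2$-orbifolds are always representation equivalent, by Doyle and Rossetti \cite{DR}. Katz and McReynolds \cite{KM} prove a converse of a different nature: under suitable hypotheses, a manifold isospectral to a principal congruence manifold arises from it by changing the maximal order.

\subsection{Notation and conventions}
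Hats on fields, algebras and orders denote finite ad\`elic completions. We write $D^+$ for the elements of $D^\times$ of totally positive reduced norm, and $E^+=E\cap D^+$ for a subfield $E$. Given a base order $\cO$ and $y\in\hat D^\times$ with $\nrd y$ in the class $b$, we take $\cO_b=D\cap y\hat\cO y^{-1}$. By \cite[\S4, \S5.4]{BP}, the conjugacy class of $\Gamma_b$ depends only on the image of $b$ in
\begin{equation}\label{eq:Ciso}
\Ciso=\mathrm{Cl}_F(S)/\langle\text{squares},\ \text{primes ramified in }D,\ \fp^e\,\|\,\fN\rangle,
\end{equation}
where $\mathrm{Cl}_F(S)$ is the ray class group of modulus $S$. For selective $L$, the theorem of \cite{CF} says that if a maximal order contains $\Z_L$, then $\Z_L$ embeds in its conjugate by $y\in\hat D^\times$ exactly when $\chi_L(\nrd y)=1$. Hence $s_L$ is well defined and $s_L(\cO_{cb})=\chi_L(c)s_L(\cO_b)$.

Let $T=\prod_{v\in\Sigma}F_v^\times$ be the diagonal torus of $G$. A unitary character $\xi$ of $T$ induces an irreducible representation $\pi_\xi$ of $G$, which determines each $\xi_v$ up to inversion. Put $\Delta(u)=\prod_{v\in\Sigma}|(1-u_v)(1-u_v^{-1})|_v^{1/2}$, with normalised absolute values. For $f\in C_c^\infty(G)$ and $\Delta(u)\neq0$ put $\Orb_u(f)=\int_{T\backslash G}f(x^{-1}ux)\,dx$. The function $\Delta(u)\Orb_u(f)$ extends to an element of $C_c^\infty(T)$, and by \cite[\S7]{JL}
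\begin{equation}\label{eq:char}
\tr\pi_\xi(f)=\int_T\Delta(u)\Orb_u(f)\xi(u)\,du.
\end{equation}

\section{Multiplicities via selective fields}\label{sec:mult}

In this section $X$ has arbitrary dimension. We attach two functions to the units of a selective field, and use them in Theorem \ref{thm:mult} to compare multiplicities.

\subsection{Units and weights}
Let $L$ be selective. Then $D$ is ramified only at $S$, so $\#S$ is even and positive. Put
\[
U_L=\{\gamma/\gamma^\sigma:\gamma\in\Z_L^\times,\ \Nm_{L/F}\gamma\text{ totally positive}\},
\]
and let $U_L(\fm)$ be the subgroup of elements congruent to $1$ modulo an ideal $\fm$ of $\Z_F$. Choose $F$-embeddings $L\to F_v$ for $v\in\Sigma$. By Dirichlet's theorem they make $U_L$ a discrete cocompact subgroup of $T$. For $u=\gamma/\gamma^\sigma\ne1$, the conductor $\ff(u)\subset\Z_F$ of $\Z_F[\gamma]$ satisfies $\ff(u)\Z_L=(u-1)\Z_L$.

Choose an embedding $\tau_v\colon L\to\CC$ above each $v\in S$, and write $z_v=\tau_v(\gamma)/|\tau_v(\gamma)|$, so that $z_v^2=\tau_v(u)$. For $\eps\in\{\pm1\}^S$ put $\sgn\eps=\prod_v\eps_v$ and
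\[
\lambda_\eps(u)=\prod_{v\in S}z_v^{\eps_v},\qquad
\Phi_L(u)=\sum_\eps\sgn(\eps)\lambda_\eps(u)=\prod_{v\in S}(z_v-z_v^{-1}).
\]
For $x\in F^\times$ we have $\chi_L(x\Z_F)=\prod_{v\in S}\sgn x_v$, which is $1$ for units. Hence $\lambda_\eps$ is a well-defined character of $U_L$. The function $\Phi_L$ is real and invariant under inversion.

\begin{lemma}\label{lem:sign}
For a suitable choice of the $\tau_v$, which we now fix, all $u\in U_L\setminus\{1\}$ satisfy $\chi_L(\ff(u))\Nm\ff(u)=\Delta(u)\Phi_L(u)$.
\end{lemma}
\begin{proof}
Both sides have absolute value $|\Nm_{L/\Q}(u-1)|^{1/2}$. Take $\delta\in L^\times$ with $\delta^\sigma=-\delta$, and write $\delta\Z_L=\fa\Z_L$ with $\fa$ an ideal of $F$. Then $\ff(u)=x\fa$ for $x=(\gamma-\gamma^\sigma)/\delta$. So the sign of each side is a constant times $\prod_{v\in S}\sgn x_v$. Conjugating one $\tau_v$ negates $\Phi_L$, so we can make the constants agree.
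\end{proof}

For a prime $\fp$ put $q=\Nm\fp$, $e=\ord_\fp\fN$ and $a=\lfloor e/2\rfloor$. Let $W_\fp=1$ if $e=0$. Otherwise define
\begin{equation}\label{eq:W}
W_\fp(\nu)=\begin{cases}(1+\chi_L(\fp))q^\nu&\nu<a,\\ (q+1)q^{a-1}&\nu\ge a,\ e\text{ even},\\ 2q^a&\nu\ge a,\ e\text{ odd},\end{cases}
\qquad W_L(u)=\prod_\fp W_\fp(\ord_\fp\ff(u)),
\end{equation}
with $\ord_\fp\ff(1)=\infty$. Each $W_\fp$ is non-negative, non-decreasing, and first reaches its maximum at $a$. So $W_L$ is a non-negative combination of the indicator functions of the $U_L(\fm)$ with $\fm\mid\fM$, in which $U_L(\fM)$ occurs. Expanding in characters of $U_L$ gives $W_L=\sum_\eta\widehat W_L(\eta)\eta$, where
\begin{equation}\label{eq:pos}
\widehat W_L(\eta)>0\text{ if $\eta$ is trivial on }U_L(\fM),\qquad \widehat W_L(\eta)=0\text{ otherwise.}
\end{equation}

\subsection{The trace identity}
\begin{lemma}\label{lem:local}
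Let $\cO=\cM\cap\cM'$ with $\Z_L\subset\cM$, and let $u=\gamma/\gamma^\sigma\in U_L\setminus\{1\}$ and $\nu=\ord_\fp\ff(u)$. Give $\cO_\fp^\times$ and $\Z_{L,\fp}^\times$ volume $1$. Then
\[
\int_{L_\fp^\times\backslash D_\fp^\times}\chi_L(\nrd y)\,1_{\cO_\fp^\times}(y^{-1}\gamma y)\,dy=(\chi_L(\fp)q)^\nu\, W_\fp(\nu).
\]
\end{lemma}
\begin{proof}
In the tree of maximal orders of $D_\fp$, those containing $\Z_L$ form the \emph{core}: the vertex $\cM_\fp$ if $\fp$ is inert, and an apartment if $\fp$ splits. The fixed set of $\gamma$ is the $\nu$-neighbourhood of the core. The integral counts oriented paths of length $e$ in this set. In the split case they are counted modulo translation along the core. In the inert case they carry the sign $(-1)^d$, where $d$ is the distance of the initial vertex from the core.

Suppose that $\nu\ge a$. A path is fixed exactly when its central vertex or edge lies in the $(\nu-a)$-neighbourhood of the core. For odd $e$ the prime splits. There are then $2q^{\nu-a}$ oriented central edges, each belonging to $q^{2a}$ paths. For even $e$, each vertex is the centre of $q^aW_\fp(a)$ paths. In the split case there are $q^{\nu-a}$ centres. In the inert case their signed count is
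\[
(-1)^a\Bigl(1+\sum_{d=1}^{\nu-a}(-1)^d(q+1)q^{d-1}\Bigr)=(-1)^\nu q^{\nu-a}.
\]

Suppose that $\nu<a$. In the inert case no path is fixed. In the split case the centre lies on the core, and each half of the path follows the core for $a-\nu$ steps and then continues freely. This gives $2q^{2\nu}$ paths.
\end{proof}

From now on $\cO,\cO'$ are Eichler orders of level $\fN$ with lattices $\Gamma,\Gamma'$, and
\[
\alpha_L=(s_L(\cO)-s_L(\cO'))/\#C,\qquad h_L=[\hat L^\times:L^+\hat\Z_L^\times].
\]
Write $\tr_\Gamma(f)$ for the trace of $f\in C_c^\infty(G)$ on $\rL^2(\Gamma\backslash G)$.

\begin{proposition}\label{prop:trace}
We have $\tr_\Gamma(f)-\tr_{\Gamma'}(f)=\sum_L\alpha_LI_L(f)$, where $L$ runs over the selective fields and
\[
I_L(f)=\tfrac12h_L\vol(T/U_L)\sum_{u\in U_L\setminus\{1\}}W_L(u)\Phi_L(u)\Delta(u)\Orb_u(f).
\]
\end{proposition}
\begin{proof}
For a non-trivial character $\chi$ of $C$ put $I_\chi=\sum_b\chi(b)\tr_{\Gamma_b}(f)$. Let $K$ be the unit group of the completed base order, and let $\mathcal X=G\times\hat D^\times/K$. Then $D^+\backslash\mathcal X=\bigsqcup_b\Gamma_b\backslash G$, so
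\[
I_\chi=\int_{D^+\backslash\mathcal X}\chi(\nrd y)\sum_{\gamma\in D^+/\Z_F^\times}f(x^{-1}\gamma x)1_K(y^{-1}\gamma y)\,d(x,y).
\]
This converges absolutely, by compactness. The central $\gamma$ contribute $0$, as the $\Gamma_b$ have equal covolumes. Group the others by the $D^+$-conjugacy class of $E=F(\gamma)$. If $N$ is the normaliser of $E$ in $D^+$, this class contributes
\[
\frac1{[N:E^+]}\sum_{\gamma\in(E^+\setminus F)/\Z_F^\times}\int_{E^+\backslash\mathcal X}\chi(\nrd y)f(x^{-1}\gamma x)1_K(y^{-1}\gamma y)\,d(x,y).
\]
The substitution $y\mapsto ty$, with $t\in\hat E^\times$, multiplies this by $\chi(\Nm_{E/F}t)$. So it vanishes unless $\chi$ is the character of $E/F$. Also $I_\chi=0$ unless $\chi$ factors through $\Ciso$. No place ramified in $D$ splits in $E$, so \eqref{eq:Ciso} shows that $I_\chi=0$ unless $\chi=\chi_L$ with $L$ selective.

Let $L$ be selective. By Fourier inversion on $C$, it remains to show that the sum $\sum_bs_L(\cO_b)\tr_{\Gamma_b}(f)$ equals $I_L(f)$. This sum is independent of the base order. We choose it as in Lemma \ref{lem:local}, so that the sum is $I_{\chi_L}$. Since $L$ splits at $\Sigma$, we have $D^\times=L^\times D^+$. Hence the subfields isomorphic to $L$ form one $D^+$-conjugacy class, and $[N:L^+]=2$. Only units $\gamma$ contribute. Each integral is the product of
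\[
\vol\bigl(L^+\backslash(T\times\hat L^\times/\hat\Z_L^\times)\bigr)=h_L\vol(T/U_L),
\]
of $\Orb_u(f)$, and of the local integrals in Lemma \ref{lem:local}. Now apply Lemma \ref{lem:sign}.
\end{proof}

For a unitary character $\xi$ of $T$ define
\begin{equation}\label{eq:E}
E_L(\xi)=\tfrac12h_L\sum_\eps\sgn(\eps)\,\widehat W_L(\lambda_\eps^{-1}\cdot\xi|_{U_L}).
\end{equation}
We have $E_L(\xi^{-1})=E_L(\xi)$. By \eqref{eq:pos}, the term indexed by $\eps$ is non-zero exactly when $\xi=\lambda_\eps$ on $U_L(\fM)$, and it then has sign $\sgn\eps$.

\begin{theorem}\label{thm:mult}
The multiplicities of an irreducible unitary representation $\pi$ in $\rL^2(\Gamma\backslash G)$ and $\rL^2(\Gamma'\backslash G)$ satisfy
\[
m_\Gamma(\pi)-m_{\Gamma'}(\pi)=\sum_{L\text{ selective}}\alpha_L\sum_{\xi:\,\pi_\xi\cong\pi}E_L(\xi).
\]
\end{theorem}
\begin{proof}
As $\Phi_L(1)=0$, we may include $u=1$ in $I_L(f)$. Poisson summation for $U_L\subset T$ and \eqref{eq:char} give $I_L(f)=\sum_\xi E_L(\xi)\tr\pi_\xi(f)$, with absolute convergence. An absolutely convergent combination of characters of distinct irreducible unitary representations that vanishes for all $f$ has zero coefficients \cite[Lemma 6.1]{LL}. The result follows.
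\end{proof}

\section{Shady characters and representation equivalence}\label{sec:shady}

In this section we translate shadiness into a condition on units, and settle representation equivalence and the case of dimension $2$.

We first recall the definitions from \cite[\S5.4]{BP}. Let $L$ be cut out by a non-trivial character of $\Ciso$. A unitary Hecke character $\Psi$ of $L$ is \emph{$\rL^2$-shady} if its automorphic induction is the Jacquet--Langlands transfer of a representation of $D^\times$ that has trivial central character at infinity and a non-zero $K_f$-fixed vector. The transfer condition means that each place ramified in $D$ is non-split in $L$, with $\Psi\ne\Psi^\sigma$ there. By \eqref{eq:Ciso} this forces $L$ to be selective, and every selective field is cut out by a character of $\Ciso$. For selective $L$ the conditions at infinity read
\[
\Psi_\infty(\gamma)=\xi(\gamma/\gamma^\sigma)^{-1}\prod_{v\in S}z_v^{k_v},
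\]
with all $k_v$ odd and $\xi$ a unitary character of $T$. At a complex place, $\xi$ has the form $\xi_{k,t}(z)=(z/|z|)^k|z|^{it}$, and we call $k$ its weight. The character $\Psi$ is \emph{$\Omega^\bullet$-shady} if in addition all $k_v$ are $\pm1$ and all weights lie in $\{0,\pm1\}$. It is \emph{$\Omega^0$-shady} if moreover all weights are $0$.

\begin{lemma}\label{lem:shady}
Let $L$ be selective, let $\eps\in\{\pm1\}^S$, and let $\xi$ be a unitary character of $T$. There is an $\rL^2$-shady character with parameters $(k_v)=\eps$ and $\xi$, up to multiplying $\xi$ by sign characters at real places, if and only if $\xi=\lambda_\eps$ on $U_L(\fM)$. In particular, $L$ always has an $\rL^2$-shady character.
\end{lemma}
\begin{proof}
The induction of $\Psi$ has central character $\chi_L\Psi|_{\mathbb A_F^\times}$, and its conductor is the norm of the conductor of $\Psi$. It has a $K_0(\fN)$-fixed vector exactly when the former is unramified and the latter divides $\fN$. The first condition makes $\Psi\Psi^\sigma$ unramified, so that the conductor of $\Psi$ comes from $F$. Hence the two conditions together say that $\Psi$ is trivial on $(\hat\Z_F+\fM\hat\Z_L)^\times$. A character $\Psi_\infty$ extends to such a $\Psi$ exactly when it is trivial on $(\Z_F+\fM\Z_L)^\times$. As we may change the signs of $\xi$, only units of totally positive norm need to be tested. Finally, any $\lambda_\eps$ extends from the discrete group $U_L(\fM)$ to $T$.
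\end{proof}

\begin{theorem}\label{thm:rep}
The lattices $\Gamma$ and $\Gamma'$ are representation equivalent if and only if $\alpha_L=0$ for all selective $L$. If $\alpha_L\ne0$, then every $u\in U_L(\fM)\setminus\{\pm1\}$ is conjugate in $G$ to an element of $\Gamma$ or $\Gamma'$.
\end{theorem}
\begin{proof}
Sufficiency follows from Theorem \ref{thm:mult}. Suppose that $\alpha_L\ne0$, and let $u$ be as stated; such elements exist, as $U_L(\fM)$ is infinite. The conjugacy invariant $u+u^{-1}\in F$ determines both $L=F(u)$ and $\{u,u^{-1}\}$. Let $f\ge0$ be positive at $u$ with sufficiently small support. By discreteness, only $u^{\pm1}\in U_L$ contribute in Proposition \ref{prop:trace}, and their terms are equal and non-zero. So $\tr_\Gamma(f)\ne\tr_{\Gamma'}(f)$. In particular one of the two traces is non-zero, and shrinking the support gives the last claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A} for $*=\rL^2$ and for $\dim X=2$]
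For $*=\rL^2$, combine Lemma \ref{lem:shady} and Theorem \ref{thm:rep}. (In \cite[\S4]{BP} the compact factors at $S$ are kept in $G$. That notion of equivalence implies ours, and they prove it when (i) fails, so the theorem holds for it too.)

If $\dim X=2$, then $U_L\subset\R_{>0}$, so $E_L(\xi)$ does not depend on the sign character of $\xi$. By Theorem \ref{thm:mult}, all multiplicities agree as soon as the spherical ones do, and the three kinds of isospectrality coincide. By Lemma \ref{lem:shady}, every selective field has an $\Omega^0$-shady character.
\end{proof}

\section{Cancellation in dimension 3}\label{sec:cancel}

In this section and the next, $\dim X=3$ and $L$ is selective. Thus $S$ consists of all real places, $n\ge4$ is even, and $U_L\subset\CC^\times$ has rank $1$. Proposition \ref{prop:one} deals with cancellation inside \eqref{eq:E}, and Proposition \ref{prop:two} with cancellation between fields.

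Put $R_L(k,t)=E_L(\xi_{k,t})+E_L(\xi_{-k,t})$, and say that $\Gamma$ and $\Gamma'$ \emph{agree in weight $k$} if $\sum_L\alpha_LR_L(k,t)=0$ for all $t\in\R$. Among the representations $\pi_{k,t}=\pi_{\xi_{k,t}}$, only $\pi_{0,t}$ contributes to functions, with eigenvalue $1+t^2$. On $1$-forms one has in addition $\pi_{\pm1,t}$, with eigenvalue $t^2$. Each contributes once \cite[\S5.2]{BP}. Orientation-reversing isometries exchange $\pi_{k,t}$ and $\pi_{-k,t}$. By Theorem \ref{thm:mult} and Hodge duality, the lattices are therefore
\begin{equation}\label{eq:weights}
\begin{array}{rcl}
\text{isospectral}&\iff&\text{they agree in weight }0,\\
\Omega^\bullet\text{-isospectral}&\iff&\text{they agree in weights $0$ and }1,\\
\text{equivalent in }\Isom(X)&\iff&\text{they agree in all weights.}
\end{array}
\end{equation}

Let $\mu$ be the torsion subgroup of $U_L(\fM)$; its order is $w$. Say that $\eps$ \emph{attains} $k$ if $\lambda_\eps(\zeta)=\zeta^k$ for all $\zeta\in\mu$. This happens exactly when $\xi_{k,t}=\lambda_\eps$ on $U_L(\fM)$ for some $t$, and then $-\eps$ attains $-k$. By Lemma \ref{lem:shady}, $L$ has an $\Omega^0$-shady character exactly when $0$ is attained, and an $\Omega^\bullet$-shady one exactly when $0$ or $1$ is attained.

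\subsection{A single field}
We view $\eps$ as a choice of one embedding of $L$ above each $v\in S$: we take $\tau_v$ if $\eps_v=1$, and $\bar\tau_v$ otherwise.

Suppose that $L$ has a CM subfield, and let $L_0$ be the largest one. Since $F$ has a real place, $\sigma$ acts on $L_0$ as complex conjugation. So $L=FL_0$, and $F_0=F\cap L_0$ is totally real. Put $g=[F_0:\Q]$ and $m=[F:F_0]>1$, and fix a CM type $\rho_1,\dots,\rho_g$ of $L_0$. Let $S_i\subset S$ be the set of places above $\rho_i|_{F_0}$. One of these sets has size $m-2$ and the others have size $m$. Let $d_i(\eps)$ be the number of chosen embeddings that extend $\rho_i$, minus the number that extend $\bar\rho_i$. The next proof is the argument of Artin and Weil \cite{Weil}.

\begin{lemma}\label{lem:relations}
Suppose that $\eps\ne\eps'$ and that $\lambda_\eps/\lambda_{\eps'}$ has finite order. Then $L$ has a CM subfield, and $I=\{v:\eps_v\ne\eps'_v\}$ is a union of sets $S_i$ with $|d_i(\eps)|=m$.
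\end{lemma}
\begin{proof}
Define $a\colon\Hom(L,\CC)\to\Z$ to be $1$ on the embeddings chosen by $\eps$ above $I$, to be $-1$ on their conjugates, and $0$ elsewhere. Then $a(\tau\sigma)=-a(\tau)$. Take $u\in U_L$ with $|u|\ne1$. By hypothesis $\prod_\tau\tau(u)^{a(\tau)}$ is a root of unity, so $\sum_\tau a(\beta\tau)\log|\tau(u)|=0$ for every $\beta\in\Gal(\Qbar/\Q)$. Only the four embeddings above the complex place contribute, and we get $a(\beta\bar\tau)=-a(\beta\tau)$ for those. For the other embeddings this holds because $\bar\tau=\tau\sigma$.

So every complex conjugation in $\Gal(\Qbar/\Q)$ negates $a$. Products of two complex conjugations generate a normal subgroup whose fixed field is the union of all CM fields. Hence $a(\tau)$ depends only on the restriction of $\tau$ to the intersection of $L$ with that union. This intersection is not totally real, as $a\ne0$, and both claims follow.
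\end{proof}

\begin{lemma}\label{lem:sums}
Let $w$ be odd with at least two prime factors. Then some system of representatives of $(\Z/w\Z)^\times/\{\pm1\}$ has sum $0$.
\end{lemma}
\begin{proof}
Negating a subset changes the sum by twice the sum of that subset. It therefore suffices to show that the subset sums of the units in $(0,w/2)$ cover $\Z/w\Z$. Let $2^j<w/2<2^{j+1}$. The subset sums of $1,2,\dots,2^j$ fill $[0,2^{j+1}-1]$. If $(w-1)/2\ne2^j$, then adjoining the unit $(w-1)/2$ covers $[0,w-1]$. Otherwise $w=2^{j+1}+1$, only one residue is missing, and any further unit suffices. There is one, because the $\pm2^i$ then form a cyclic group and $(\Z/w\Z)^\times$ is not cyclic.
\end{proof}

For $1<d\mid w$, taking norms of $1-\zeta_d$ gives
\begin{equation}\label{eq:norms}
\Nm\ff_d=p^{n/\varphi(d)}\text{ if $d$ is a power of a prime }p,\qquad\ff_d=\Z_F\text{ otherwise.}
\end{equation}
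In particular $\varphi(d)\mid n$ in the first case.

\begin{proposition}\label{prop:one}
\leavevmode
\begin{enumerate}
\item If $k$ is not attained, then $R_L(k,\cdot)=0$.
\item If $w$ is even, then all $\eps$ attaining $k$ or $-k$ have the same sign, and $R_L(k,\cdot)\ne0$ whenever $k$ is attained.
\item If $w$ is odd, then $0$ is attained and $R_L(0,\cdot)\ne0$.
\end{enumerate}
\end{proposition}
\begin{proof}
Part (1) follows from \eqref{eq:pos}. If $-1\in U_L$, then changing one entry of $\eps$ negates $\lambda_\eps(-1)$. So for even $w$ the equation $\lambda_\eps(-1)=(-1)^k$ determines $\sgn\eps$, and (2) also follows from \eqref{eq:pos}.

For (3), it suffices to find $\eps$ attaining $0$ such that $\sgn\eps'=\sgn\eps$ whenever $\lambda_\eps/\lambda_{\eps'}$ has finite order. Indeed, if $\xi_{0,t}=\lambda_\eps$ on $U_L(\fM)$, then the non-zero terms of $E_L(\xi_{0,t})$ all have one sign. If $L$ has no CM subfield, then $w=1$, and any $\eps$ works by Lemma \ref{lem:relations}. Otherwise let $\zeta$ generate $\mu$. Since $w$ is odd, $\eps$ attains $0$ exactly when
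\begin{equation}\label{eq:zero}
\lambda_\eps(\zeta)^2=\prod_i\rho_i(\zeta)^{d_i(\eps)}=1.
\end{equation}
If $m$ is even, choose $\eps$ with all $d_i=0$. If $m$ is odd, we can prescribe the $d_i\in\{\pm1\}$ freely. In both cases $|d_i|<m$, so Lemma \ref{lem:relations} excludes every $\eps'\ne\eps$.

It remains to solve \eqref{eq:zero} with $d_i=\pm1$ when $m$ is odd and $w>1$. Up to inversion, the $\rho_i(\zeta)$ run $2g/\varphi(w)$ times through the primitive $w$-th roots of unity. If $w$ is not a prime power, use Lemma \ref{lem:sums}. If it is, then $\varphi(w)\mid n=mg$ by \eqref{eq:norms}. Hence $2g/\varphi(w)$ is even, and the factors can be cancelled in pairs.
\end{proof}

\subsection{Several fields}
Let $\ell_L>0$ generate $\log|U_L|$. The following lemma is in the spirit of \cite{CHLR}.

\begin{lemma}\label{lem:lengths}
If $L\ne L'$ are selective and $\ell_L/\ell_{L'}\in\Q$, then $\bar F=F$ and $L'=\bar L$, and $L$ has no CM subfield.
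\end{lemma}
\begin{proof}
Take $u\in U_L$ and $u'\in U_{L'}$ with $|u|=|u'|=r>1$. Let $\beta\in\Gal(\Qbar/L)$ be non-trivial on $L'$. Applying $\beta$ to $u\bar u=u'\bar u'$ gives $r|\beta\bar u|=r^{-1}|\beta\bar u'|$. All conjugates of $u$ and $u'$ have absolute value $r^{-1}$, $1$ or $r$, so $|\beta\bar u'|=r$. Thus the embedding $x\mapsto\beta\bar x$ of $L'$ is the identity or complex conjugation. It is not the identity, because $\beta$ fixes the non-real field $F$ pointwise. So $\beta$ fixes $\bar L'$ pointwise. These $\beta$ generate $\Gal(\Qbar/L)$, whence $\bar L'=L$ and $\bar F\subset L\cap L'=F$. If $L$ had a CM subfield, then $L=FL_0$ would equal $\bar L$.
\end{proof}

\begin{proposition}\label{prop:two}
Let $\mathcal K$ be a set of integers containing $0$. Then $\Gamma$ and $\Gamma'$ agree in all weights $k\in\mathcal K$ if and only if $\tilde s_L(\cO)=\tilde s_L(\cO')$ for every selective $L$ such that $R_L(k,\cdot)\ne0$ for some $k\in\mathcal K$.
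\end{proposition}
\begin{proof}
The function $R_L(k,\cdot)$ has period $2\pi/\ell_L$ and finite support modulo this period. Two arithmetic progressions with incommensurable steps share at most one point. Group the fields by the class $\ell_L\Q$. If $\sum_L\alpha_LR_L(k,\cdot)=0$, then the sum over each class is periodic with finite support, hence zero. So we may treat each class separately, and for a class with one element there is nothing to prove.

By Lemma \ref{lem:lengths}, any other class is $\{L,\bar L\}$, with no CM subfield in $L$. The torsion of $U_L$ then lies in $\{\pm1\}$, so $0$ is attained and $R_L(0,\cdot)\ne0$; the same holds for $\bar L$. We have $h_{\bar L}=h_L$, and $\Phi_{\bar L}(\bar u)=\Phi_L(u)$ by Lemma \ref{lem:sign}. Therefore $\alpha_LR_L+\alpha_{\bar L}R_{\bar L}$ is obtained from $R_L$ by replacing $W_L$ with
\[
V(u)=\alpha_LW_L(u)+\alpha_{\bar L}W_{\bar L}(\bar u).
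\]
If $V=0$, this function vanishes in all weights. Conversely, suppose that it vanishes in weight $0$, and let $\eta$ be a character of $U_L$ of finite order. Choose $\eps$ such that $\eta\lambda_\eps$ is trivial on torsion, and then $t$ with $\xi_{0,t}|_{U_L}=\eta\lambda_\eps$. By Lemma \ref{lem:relations}, only $\eps$ can contribute to \eqref{eq:E}, so $\widehat V(\eta)=0$. Thus $V=0$.

Finally, the weights $W$ are non-negative and non-zero, and $\#C\cdot\alpha_L\in\{0,\pm2\}$. So $V=0$ exactly when $\alpha_L=\alpha_{\bar L}=0$, or $L$ has a twin and $\alpha_L+\alpha_{\bar L}=0$.
\end{proof}

\section{Roots of unity and the eight types}\label{sec:eight}

In this section we decide when the weights $0$ and $1$ are attained, and complete the proofs of Theorems \ref{thm:A} and \ref{thm:B}.

\begin{proposition}\label{prop:eight}
The weight $0$ is not attained if and only if $L$ is exceptional. Neither $0$ nor $1$ is attained if and only if $L$ is exceptional of the first kind.
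\end{proposition}
\begin{proof}
By Proposition \ref{prop:one} we may assume that $w$ is even, and then $k$ is attained exactly when $\sum_{\zeta\in\mu}\Phi_L(\zeta)\zeta^{-k}\ne0$. Put $c_d=\chi_L(\ff_d)\Nm\ff_d$. By Lemma \ref{lem:sign}, $\Phi_L(\zeta)=c_d/|1-\zeta|^2$ for $\zeta$ of order $d>1$. The sum of $|1-\zeta|^{-2}$ over the non-trivial $d$-th roots of unity is $(d^2-1)/12$. By M\"obius inversion, the sum over the primitive ones is $J(d)/12$, where $J(d)=d^2\prod_{p\mid d}(1-p^{-2})$. Since $\operatorname{Re}\zeta=1-\frac12|1-\zeta|^2$, the sums for $k=0$ and $k=1$ are $A/12$ and $A/12-B/2$, with
\[
A=\sum_{1<d\mid w}J(d)c_d,\qquad B=\sum_{1<d\mid w}\varphi(d)c_d.
\]
We solve $A=0$. The numbers $|c_d|$ are given by \eqref{eq:norms}. We have $c_2=2^n$, so the term $d=2$ is $3\cdot2^n$, and only prime powers $d>2$ can give negative terms. If $d$ is a power of $p$ and $pd\mid w$, then $\ff_d=\ff_{pd}^p$. In that case $c_d$ is positive for $p=2$, and has the sign of $c_{pd}$ for odd $p$. Finally $\varphi(w)\le n$, because the totally real field $\Q(\zeta_w+\zeta_w^{-1})$ is a proper subfield of $F$.

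\emph{Case $n\ge14$.} For a prime power $d>2$, the ratio $2^{-n}J(d)p^{n/\varphi(d)}$ decreases with $n$. For $d=3,4,5,7,8,9,11,13,16$, the numbers $J(d)p^{14/\varphi(d)}$ are at most
\[
17496,\ 1536,\ 6709,\ 4500,\ 544,\ 935,\ 3445,\ 3349,\ 646,
\]
with sum less than $2.4\cdot2^{14}$. For $d\ge17$ we use $n\ge\varphi(d)$ to bound the ratio by $pd^22^{-\varphi(d)}$. These bounds add up to less than $0.15$ for $17\le d\le32$. For $d>32$ they add up to less than $0.01$, using $\varphi(d)\ge2d/3$ for odd $d$. Hence $A>0$.

\emph{Case $n=12$.} The term $d=2$ is $12288$. The terms $d=3,4,8,9$ have total size at most $7632$. At most one of $d=5,7,13$ occurs, with size at most $3000$. So $A>0$.

\emph{Case $n=10$.} Either $w\mid12$ or $w=22$, so $A\ge3072-\max(1944+384,1320)>0$.

\emph{Case $n=8$.} The possible $w$, with lower bounds for $A$, are
\[
\begin{array}{c|cccccccccc}
w&2&4&6&8&10&12&16&20&24&30\\\hline
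A\ge&768&576&144&768&240&48&768&336&624&384
\end{array}
\]

\emph{Cases $n=4$ and $n=6$.} The possible values are listed below. The signs are the $\chi_L(\ff_q)$ for the prime powers $q>2$ exactly dividing $w$.
\[
\begin{array}{c|cccccc}
n=4,\ w=&2&4&6&8&10&12\\\hline
A&48&48\pm48&72\pm72&96\pm96&120\pm120&168\pm72\pm48\\
B\text{ if }A=0&&8&0&16&0&
\end{array}
\]
\[
\begin{array}{c|cccccc}
n=6,\ w=&2&4&6&12&14&18\\\hline
A&192&192\pm96&216\pm216&312\pm216\pm96&336\pm336&432\pm432\\
B\text{ if }A=0&&&12&0&28&0
\end{array}
\]
So $A=0$ exactly for the exceptional fields, and then $B=0$ exactly for the first kind.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B} and Corollary \ref{cor:C}]
Part (1) is Theorem \ref{thm:rep}. Some weight is always attained, so Proposition \ref{prop:one} shows that $R_L$ is never identically zero. By Propositions \ref{prop:one} and \ref{prop:eight}, it vanishes in weight $0$ exactly when $L$ is exceptional, and in weights $0$ and $1$ exactly when $L$ is exceptional of the first kind. Parts (2)--(4) now follow from \eqref{eq:weights} and Proposition \ref{prop:two}.

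Exceptional fields have CM subfields, hence no twins. So if the lattices are isospectral but not equivalent in $\Isom(X)$, then $\alpha_L\ne0$ for an exceptional $L$. Then $n\in\{4,6\}$, and by Theorem \ref{thm:rep} one of the lattices has an element of order $w$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A} for $\dim X=3$]
Let $*\in\{\Omega^\bullet,\Omega^0\}$. By Proposition \ref{prop:eight} and Theorem \ref{thm:B}, statement (ii) says that $b\mapsto\tilde s_L(\cO_b)$ is invariant under $c$ for every $L$ with a $*$-shady character. This function is $\pm\chi_L$, or $\pm\chi_L\pm\chi_{\bar L}$ if $L$ has a twin. A twin has a $*$-shady character as well. By independence of characters, (ii) is equivalent to $\chi_L(c)=1$ for all these $L$, which is the negation of (i).
\end{proof}

\section{A gallery of examples}

In this section we realise the eight types and prove Theorem \ref{thm:D}. We use the following device to isolate one selective field $L$. For every other selective $L'$, choose a prime not dividing $\fN$ that is split in $L$ and inert in $L'$. Let $\fn$ be the product of the distinct primes chosen. At level $\fN\fn$ only $L$ is selective, $\fM$ is unchanged, and $W_L$ is multiplied by a constant.

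\subsection{Dimension 3}
\begin{example}\label{ex:eight}
We give an exceptional field of each type for $\fN=\Z_F$, with $D$ ramified exactly at the real places. After isolating it, two orders with opposite $s_L$ yield isospectral orbifolds whose lattices are not equivalent in $\Isom(X)$. They are $1$-isospectral exactly for the first kind.

\emph{Types $(4,4)$, $(4,10)$, $(6,6)$.} In the examples of \cite[\S7.2]{BP} with discriminants $-1328$, $-1375$ and $-958527$, the field $L$ has no $\Omega^0$-shady character. It contains $4$, $10$ and $6$ roots of unity respectively, so Proposition \ref{prop:eight} gives these types.

\emph{Type $(6,12)$.} Let $F$ be any of the infinitely many cubic extensions of $\Q(\sqrt3)$ with exactly one complex place, and let $L=F(\zeta_{12})$. The unit $\gamma=1-\zeta_{12}$ shows that $w=12$. The ideals $\ff_3$ and $\ff_4$ are generated by $\sqrt3$ and $1+\sqrt3$, whose norms from $F$ to $\Q$ are negative. So $\chi_L(\ff_3)=\chi_L(\ff_4)=-1$.

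For the remaining types we take $L=F(\zeta_q)$ and exhibit $x\in F$ of negative norm with $x\Z_L=(1-\zeta_q)\Z_L$. Then $\gamma=(1-\zeta_q)/x$ is a unit with $\gamma/\gamma^\sigma=-\zeta_q$. For odd $q$ the element $\gamma-\gamma^\sigma$ is a unit, so $L/F$ is unramified at all finite places. Whenever this is so, $\chi_L(\ff_q)=\sgn\Nm x=-1$.

\emph{Type $(4,6)$.} Take $q=3$ and $F=\Q(x)$ with $x^4+3x^2-9=0$. Here $x^2/3$ is a unit of $\Q(\sqrt5)$ of norm $-1$. We have $w\ne12$, since otherwise $F=\Q(\sqrt3,\sqrt5)$.

\emph{Types $(4,8)$, $(6,14)$, $(6,18)$.} Take $q=8,7,9$, put $y=2\cos(2\pi/q)$, and let $\beta=y$, $y(y-2)$, $(y-1)(y-2)$ respectively. Then $\beta$ generates the ramified prime of $\Q(y)$. Exactly one conjugate of $\beta$ is negative and exactly one lies in $(0,4)$. Let $F=\Q(y,x)$ with $x^2=\beta(x-1)$. This field has one complex place, $x-1$ is a unit, and $\Nm x=\Nm\beta<0$. For $q=8$, the extension $L/F$ is generated by a square root of $2\sqrt2-1=(1+\sqrt2)^2-4$, so it is unramified at $2$. In each case $\varphi(w)\le n$ forces $w$ to be the order of $-\zeta_q$.
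\end{example}

The next example proves Theorem \ref{thm:D}(1). Its use of sign changes on a code is modelled on the isospectral lattices of Conway and Sloane \cite{CS}.

\begin{example}\label{ex:code}
Take the quartic field of discriminant $-10224$ from \cite[\S7.2]{BP}, with $D$ ramified exactly at the real places. Here $\#C=2$, and $L=F(\zeta_{12})$ has $\Omega^0$-shady characters at level $1$. As $L\not\subset F(\zeta_5)$, there are primes $\fp_1,\dots,\fp_6$ inert in $L$ with norms $\equiv1\bmod5$. Let $\fN$ be their product. Let $\psi_i\colon K_0(\fN)\to\F_5$ be a surjective homomorphism that factors through the ratio of the diagonal entries modulo $\fp_i$.

Let $V\subset\F_5^6$ be the plane obtained by evaluating linear forms on $\F_5^2$ at generators of the six lines. Each non-zero $v\in V$ has exactly one zero coordinate, whose position determines $v$ up to scaling. Let $K_f$ be the common kernel of the characters $\psi_v=\sum_iv_i\psi_i$ for $v\in V$. It contains $\hat\Z_F^\times$ and has odd index in $K_0(\fN)$. So $\nrd K_f=\hat\Z_F^\times$, and $C$ is unchanged.

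For a general level, $\Ciso$ is here the quotient of $C$ by the reduced norms of the normaliser of $K_f$ \cite[\S4]{BP}. The group $K_f$ projects onto each local factor of $K_0(\fN)$. Its normaliser therefore lies in the group generated by $\hat F^\times K_0(\fN)$ and the Atkin--Lehner elements $a_i$ at $\fp_i$. Conjugation by $a_i$ negates $\psi_i$. A sign change that preserves $V$ preserves every line in $V$, so it is $\pm1$ and involves an even number of the $a_i$. Hence $\Ciso=C$. The shady characters of level $1$ remain shady, so (i) holds for the non-trivial $c\in C$.

The space of $K_f$-invariant square-integrable automorphic functions is the sum of the eigenspaces of $K_0(\fN)$ indexed by the $\psi_v$. Each eigenspace splits into two parts, according to the value of $\chi_L\circ\nrd$ on the support. If $v_i=0$, then right translation by $a_i$ preserves the $\psi_v$-eigenspace, commutes with the archimedean group, and exchanges the two parts. So the two lattices are representation equivalent, and (ii) holds too.
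\end{example}

\subsection{Triality}
The field $L_1$ with label \texttt{8.0.705911761.1} in \cite{LMFDB} is totally complex of degree $8$ and discriminant $163^4$, and its Galois closure has group $\SL_2(\F_3)$. Its quartic subfield $F_1$ is totally real of discriminant $163^2$. Thus $L_1=F_1(\sqrt d)$ with $d$ totally negative, and $L_1/F_1$ is unramified at all finite places.

Let $x$ be the positive root of $x^3-4x-1$; the other two roots are negative. The field $F_0=\Q(x)\subset\R$ is not Galois over $\Q$. Put
\[
F=F_0F_1,\qquad L=F(\sqrt{xd}).
\]
Since $x$ is a unit and $x\equiv x^4\bmod4$, the extension $L/F$ is unramified at all finite places. It is ramified exactly at the set $S$ of the four places above $F_0\subset\R$. Let $D$ be ramified exactly at $S$, so that $X$ is a product of eight hyperbolic planes.

Let $\cG=\Gal(\Qbar/F_0)$, and let $\Lambda$ be the lattice with basis $(\tau_v)_{v\in S}$, on which $\cG$ acts with the convention $\tau_v\sigma=-\tau_v$. The action is that on the embeddings of $L_1$, twisted by a quadratic character. Its image is a subgroup of $\SL_2(\F_3)$ that surjects onto $A_4$, hence is all of $\SL_2(\F_3)=Q_8\rtimes C_3$. So we may identify $\Lambda$ with the quaternion lattice $\Z\langle1,\mathbf i,\mathbf j,\mathbf k\rangle$, with $Q_8$ acting by left multiplication and $C_3$ by conjugation by $\omega=(-1+\mathbf i+\mathbf j+\mathbf k)/2$.

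Let $\phi$ be right multiplication by $\omega$. It is an isometry of $\Lambda\otimes\Q$ that commutes with $\cG$ and satisfies $\phi^2+\phi+1=0$. The identity $2z\omega=2\omega(\omega^{-1}z\omega)$ shows that $2\phi$ lies in the ring generated by the image of $\cG$. The sixteen vectors $\eps=\sum\eps_v\tau_v$ form the sets $2Q_8\omega$ and $2Q_8\omega^2$, which are the two level sets of $\sgn$. The map $\phi$ carries the first onto the second.

Let $P=\Hom(\Lambda,\Qbar^\times)$, so that $P^{\cG}$ is the kernel of $\Nm_{L/F}$. Let $A\cong\{\pm1\}\times\Z^8$ be its subgroup of units, and write $A_0=A/\{\pm1\}$ additively. Then $2\phi$ acts on $A$, and $\phi$ acts on $A_0\otimes\Q$. We regard subgroups of the torsion-free group $A^2$ as lattices in $A_0\otimes\Q$. As $\phi$ is not integral, we need Kummer theory to find a level that it respects.

\begin{lemma}\label{lem:kummer}
There is a squarefree ideal $\fm$ of $\Z_{F_0}$ such that all primes of $F$ above $\fm$ are inert in $L$, and $A(\fm)=\{u\in A:u\equiv1\bmod\fm\}$ is a $\phi$-stable subgroup of $A^4$.
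\end{lemma}
\begin{proof}
If $g\in\cG$ acts trivially on $P[2^j]$, define $\kappa_g\colon A\to P[2^j]$ by $\kappa_g(u)=gy/y$, where $y\in P$ satisfies $y^{2^j}=u$. This is multiplicative in both $u$ and $g$, and commutes with $2\phi$.

\emph{Step 1: a $\phi$-stable lattice.} Let $M$ be the Galois closure of $L/F_0$, and let $M_\infty=M(\mu_{2^\infty})$. For $h\in\Gal(\Qbar/M_\infty)$, the maps $\kappa_h$ for all $j$ define a homomorphism from $A_0$ to $V=\varprojlim P[2^j]$. These homomorphisms form a finitely generated $\Z_2$-module $H$. It is stable under the action of $\cG$ on $V$, hence under $2\phi$. So $H'=2H+2\phi H\subset H$ is $\phi$-stable, and so is
\[
B=\{a\in A_0[\tfrac12]:\kappa(a)\in V\text{ for all }\kappa\in H'\}\supset A_0.
\]
The index $[B:A_0]$ is finite. Indeed, if $u\in A$ maps into $2^jB$, then every $\tau_v(u)$ has a $2^{j-1}$-th root in the abelian extension $M_\infty$ of $M$. By Schinzel's theorem \cite{Sch}, $\tau_v(u)^{\#\mu(M)}$ is then a $2^{j-1}$-th power in $M$. As $A_0$ embeds in the lattice $\Z_M^\times/\mu(M)$, the image of $u$ lies in $2^{j-j_1}A_0$, with $j_1$ independent of $u$ and of $j\ge j_1$.

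\emph{Step 2: choice of primes.} Take $h_1\in\Gal(\Qbar/M)$ acting on $\mu_{2^\infty}$ by an exponent $a\ne1$ with $j_0=\ord_2(a-1)\ge2$. Fix $j\ge j_0$ with $2^jB\subset2^{j_0}A_0$, and put $N=2^{j-j_0}$, so that $\ord_2(a^N-1)=j$. Complex conjugation $\iota\in\cG$ acts as $-1$ on $\Lambda$. It fixes every point of $P$ with values on the unit circle, in particular all roots of elements of $A$. So $g_0=\iota h_1^N$ acts trivially on $P[2^j]$, and $\kappa_{g_0}(-1)=-1$. Moreover
\[
\kappa_{g_0}(u)=(h_1y/y)^{1+a+\dots+a^{N-1}},
\]
and the exponent is divisible by $N$. Hence $\kappa_{g_0}$ is trivial on $A^{2^{j_0}}$.

Let $h$ run through $1$ and finitely many elements of $\Gal(\Qbar/M_\infty)$ whose $\kappa_h$ generate $H'$. Consider the finite extension of $M$ generated by $\mu_{2^{j+1}}$ and the $2^j$-th roots of the elements of the $\tau_v(A)$. Choose distinct odd primes $\fq$ of $F_0$, unramified in it, with Frobenius elements $g=g_0h$. Let $\fm$ be their product. Each $g$ acts as $-1$ on $\Lambda$, so $\fq$ splits in $F$ into primes that are inert in $L$.

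\emph{Step 3: the congruence subgroup.} We have $\Nm\fq+1=2^jr$ with $r$ odd. Modulo a suitable prime above $\fq$ we get $\kappa_g(u)\equiv y^{-\Nm\fq-1}=u^{-r}$. Thus $u$ has odd order modulo $\fq$ exactly when $\kappa_g(u)=1$. So $u$ has odd order modulo $\fm$ exactly when it maps into $2^jB$ and $\kappa_{g_0}(u)=1$. By Step 2, these $u$ form the subgroup of $A^{2^{j_0}}$ that maps onto $2^jB$, which is $\phi$-stable. The subgroup $A(\fm)$ has odd index in it and is stable under $2\phi$. It is therefore stable under $\phi$.
\end{proof}

The last example proves Theorem \ref{thm:D}(2).

\begin{example}\label{ex:triality}
Take the level $\fm^2\Z_F$, with $\fm$ as in Lemma \ref{lem:kummer}, and isolate $L$. Let $\cO,\cO'$ have opposite $s_L$. Their lattices are not representation equivalent, by Theorem \ref{thm:rep}. Since $F$ has no complex place, $L$ has $\Omega^0$-shady characters by Lemma \ref{lem:shady}. We show that the lattices are nevertheless $\Omega^\bullet$-isospectral.

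For $a\in A$ we have $a^2=a/a^\sigma\in U_L$ and $\lambda_\eps(a^2)=a(\eps)$, viewing $a$ in $P$. Hence $U_L(\fM)=A(\fm)$, and by \eqref{eq:W} the weight $W_L$ is a multiple of its indicator function. Write $\xi=s\cdot|\cdot|^{it}$, with $s$ a sign character and $t\in\R^8$. The elements of $A(\fm)$ are positive at $\Sigma$, so $E_L(\xi)$ is a constant multiple of
\[
\sum_\eps\sgn(\eps)\,1_{Z_\eps}(t),\qquad Z_\eps=\{t\in\R^8:|u|^{it}=\lambda_\eps(u)\text{ for all }u\in A(\fm)\}.
\]
By Kuga's lemma, $\pi_\xi$ contributes to $i$-forms only the eigenvalue $2+\|t\|^2$, with a multiplicity that depends only on $i$ and $s$.

The logarithms at $\Sigma$ identify $A_0\otimes\R$ with $\R^8=\Hom(\Lambda,\R)^2$, with one factor for each of the other two real places of $F_0$. This identification respects $\phi$, which therefore acts as an isometry of $\R^8$. For $u=a^4\in A(\fm)$ and $\eps\in2Q_8\omega$ we have
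\[
\lambda_\eps(\phi u)=a(2\eps\omega)=\lambda_{\eps\omega}(u).
\]
Since $\phi$ is an automorphism of $A(\fm)$, its transpose is a norm-preserving bijection from $Z_\eps$ to $Z_{\eps\omega}$. As $\sgn(\eps\omega)=-\sgn\eps$, the contributions to each eigenvalue cancel. By Theorem \ref{thm:mult}, the two orbifolds are $i$-isospectral for all $i$. So (i) and (ii) both hold for any $c$ with $\chi_L(c)=-1$.
\end{example}

\end{document}
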